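\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Zaitsev's quartic invariants]
{A direct approach to Zaitsev's quartic invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a point $p$ of Levi rank $q$ on a smooth pseudoconvex hypersurface
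$M\subset\C^n$, Zaitsev constructed a tensor
$$
\tau^4_p\colon \C T_p\times\C T_p\times K^{10}_p\times\ov{K^{10}_p}
\to\C\otimes(T_p/H_p),
$$
along with a sheaf $\cS^{10}(q)$ of vector fields and a sheaf $\cI(q)$
of ideals. His main theorem uses them to enclose the points of Levi rank
$q$ in a submanifold with prescribed tangent space, identifies a restriction
of $\tau^4_p$ with the quartic term of a normal form, and determines the type
and the multitype at points of type at most $4$.

We give a short self-contained proof of the whole theorem.
Tensoriality comes from the hermitian symmetry of the Levi form,
the normal form from one congruence for the Levi matrix,
and both the type and the multitype from one exact formula for
orders of contact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview for non-specialists}
Regularity for the $\bar\pa$-equation on a domain in $\C^n$ is governed by
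the {\em Levi form}, a hermitian form on the complex tangent spaces of the
boundary. The domain is {\em pseudoconvex} when this form is nonnegative,
and the difficult points are those where it degenerates.
Catlin's proof of subelliptic estimates \cite{C84,C87} sorts such points
by an invariant called the {\em multitype}, and encloses each level set
of the multitype in a submanifold. The equations of that submanifold
are produced by an inductive procedure, the construction of a
{\em boundary system}.

Zaitsev \cite{Z19} discovered that, up to order $4$, the induction can be
replaced by invariant objects: a quartic tensor and two sheaves.
Their properties are collected in \cite[Theorem~2.1]{Z19}, restated
below as Theorem~\ref{main}. Our purpose is to give a simpler proof
of that theorem, for the same tensor and the same sheaves.

\subsection{Earlier work on invariants of order $4$}
Besides \cite{Z19}, we know of no proof of the full theorem.
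Parts of it, and related constructions, appear in the following places.

\begin{enumerate}
\item
Levi-orthogonal complements of nondegenerate subbundles, and upper bounds
for the multitype by orders of contact, go back to Catlin \cite{C84}.

\item
That regular type $4$ implies D'Angelo type $4$ under pseudoconvexity was
also proved by McNeal and Mernik \cite{MM18}. D'Angelo \cite{D18}
proved it under a weaker positivity condition, originating in \cite{D82},
on the coefficient of $|t|^{2k}$ along holomorphic curves.

\item
Kamimoto \cite{Ka21} expressed orders of contact through the Newton
polyhedron of a nondegenerate defining function, and showed that his
theory applies at pseudoconvex points of regular type $4$.

\item
Harrington and Raich \cite{HR18} defined a different quartic tensor,
without pseudoconvexity, using eigenspaces of the Levi form and a connection.
In $\C^2$, the Hessian of the Levi form at points of type $4$ was used by
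Gallagher and Harz \cite{GH22}.
\end{enumerate}

\subsection{More details on the simplifications}
The proof departs from that of \cite{Z19} in three places.

The first is {\em tensoriality}. In \cite[\S\S4.1--4.3]{Z19}, suitable
vector fields are obtained with the help of a cubic tensor, and the
dependence of $\tau^4$ on its arguments is checked case by case through
Leibniz expansions. Here the rule \eqref{hess} for Hessians settles one
argument of the Levi form, and hermitian symmetry settles the other.
No cubic tensor is needed.

The second is the {\em normal form}. In \cite[\S3, \S4.5]{Z19}, an arbitrary
hypersurface is first normalized to order $3$, and the cubic tensor is
computed there. The quartic tensor is then computed by means of a
directional refinement of the condition on vector fields.
Here a single congruence, \eqref{cong}, both excludes the unwanted
cubic terms and identifies the quartic term with $\tau^4$.
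No Lie bracket is computed in coordinates.

The third concerns the {\em type and multitype}.
In \cite[\S5.1, \S5.3, \S6]{Z19}, the type is found by induction over the
Taylor coefficients of a curve. The multitype is found by matching the
holomorphic kernels of the tensor and of the quartic term, and then
comparing two normal forms. Here both are read off from one
formula, \eqref{contact}.

The definitions, the use of the minimum of the Levi form, the coordinate
change absorbing the cubic terms, and the selection of equations for the
submanifold are taken from \cite{Z19}. Formula \eqref{contact} is in
substance a special case of Kamimoto's results. We prove it in one
paragraph by inspecting the coefficient of $|t|^\ell$, an idea
used in \cite{D82,D18,Z19}.
None of the cited results is assumed: we need only Taylor's formula,
the implicit function theorem and the usual expression for the Levi form.
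The results of \cite{Z19} that go beyond its main theorem, such as those on
non-pseudoconvex hypersurfaces, are not treated.

\section{Notation and main results}\label{results}

Throughout, $M\subset\C^n$, $n\ge2$, is a $C^\infty$ real hypersurface.
Following \cite{Z19}, we denote by $T$ and $H$ its real and complex tangent
bundles, by $H^{10}$ the bundle of $(1,0)$ vectors, and put $Q=T/H$.
A prefix $\C$ means complexification, and $L\in V$ means that $L$ is a
local section of $V$. A {\em contact form} is a real $1$-form annihilating
$H$. Each nowhere vanishing contact form $\theta$ trivializes $\C Q$ and
gives a hermitian form on the bundle $H^{10}$, the {\em Levi form}
$$
h(L,L'):=i\la\theta,[L,\ov{L'}]\ra,\qquad L,L'\in H^{10}.
$$
When a defining function $\rho$ is given, we take $\theta=-i\pa\rho$.
Cartan's formula for $d\theta$ then gives the usual expression
\begin{equation}\label{levi}
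h(L,L')=\sum_{r,s}\rho_{Z_r\bar Z_s}\,(LZ_r)\,\ov{(L'Z_s)}
\end{equation}
in holomorphic coordinates $Z_1,\dots,Z_n$.
We assume $M$ to be {\em pseudoconvex}: near each point, $\theta$ can be
chosen with $h\ge0$. Such a choice is always understood, and is used to
regard elements of $\C Q_p$ as numbers.

The {\em Levi rank} of $p$ is the rank of $h_p$, and $K^{10}_p$ is the kernel
of $h_p$. We put $\C K_p=K^{10}_p\oplus\ov{K^{10}_p}$ and $K_p=\C K_p\cap T_p$.
A subbundle $V\subset H^{10}$ is {\em Levi-nondegenerate} if $h|_V$ is
nondegenerate. In that case $H^{10}=V\oplus V^\perp$, where the
$h$-orthogonal complement $V^\perp$ is a smooth subbundle.

For a smooth function $g$, we write $g=O(k)$ at $p$ if its derivatives of
order less than $k$ vanish there. If $g=O(2)$ at $p$, its {\em Hessian}
$$
d^2_pg\,(X_p,Y_p):=(XYg)(p),\qquad X,Y\in\C T,
$$
is a well-defined symmetric bilinear form on $\C T_p$. It commutes with
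restriction to submanifolds through $p$, and for every smooth function $a$,
\begin{equation}\label{hess}
d^2_p(ag)=a(p)\,d^2_pg .
\end{equation}

Let $\nu$ denote the order of vanishing at $0\in\C$.
The {\em D'Angelo type} of $M$ at $p$ \cite{D82} is the supremum of
$\nu(\rho\circ\gamma)/\nu(\gamma-p)$ over nonconstant holomorphic germs
$\gamma\colon(\C,0)\to(\C^n,p)$. The {\em regular type} is the same supremum
over germs with $\gamma'(0)\ne0$. The multitype is recalled in
\S\ref{s-multi}.

\begin{Thm}[Zaitsev]\label{main}
Let $M\subset\C^n$ be a smooth pseudoconvex hypersurface and $0\le q\le n-1$.
There are an invariant submodule sheaf $\cS^{10}(q)$ of $(1,0)$ vector
fields and an invariant ideal sheaf $\cI(q)$ of complex functions,
and, at each point $p$ of Levi rank $q$, an invariant tensor
$$
\tau^4_p\colon\C T_p\times\C T_p\times K^{10}_p\times\ov{K^{10}_p}\to\C Q_p
$$
and a real submanifold $S\subset M$ through $p$, with these properties.
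\begin{enumerate}
\item
All points of Levi rank $q$ near $p$ lie on $S$.

\item
If $\ker\tau^4_p\subset\C T_p$ is the kernel in the first argument, then
$$
T_pS=\Re\ker\tau^4_p=T_p\cap\ker\tau^4_p .
$$

\item
There are holomorphic coordinates
$(w,z_2,z_4)\in\C\times\C^q\times\C^{n-q-1}$ centered at $p$ in which $M$ is
given by
\begin{equation}\label{normal}
2\Re w=|z_2|^2+\phi^4(z_4,\bar z_4)+o_w(1).
\end{equation}
Here $w,z_2,z_4$ have weights $1,\frac12,\frac14$, all Taylor monomials of
$o_w(1)$ have weight greater than $1$, and $\phi^4$ is a plurisubharmonic
homogeneous quartic polynomial. For $v^4,v^3\in\C K_0$ and
$v^2,\ov{v^1}\in K^{10}_0$,
\begin{equation}\label{ident}
\tau^4_p(v^4,v^3,v^2,v^1)=\pa_{v^4}\pa_{v^3}\pa_{v^2}\pa_{v^1}\phi^4 .
\end{equation}

\item
$S=\{f^1=\dots=f^m=0\}$ for some $f^j\in\Re\cI(q)$ with
$df^1\wedge\dots\wedge df^m\ne0$. Every section of $\Re\cI(q)$ vanishes at
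the points of Levi rank $q$.

\item
$\cI(q)$ is generated by the functions
$$
\la\theta,[L^2,L^1]\ra,\qquad L^3\la\theta,[L^2,L^1]\ra,
$$
with $\theta$ any contact form, $L^3\in\C T$ and $L^2,\ov{L^1}\in\cS^{10}(q)$.

\item
$\cS^{10}(q)$ contains the sections of $V^\perp$ for every local
Levi-nondegenerate subbundle $V$ of rank $q$. Its values at any point of
Levi rank $q$ make up the Levi kernel there.

\item
$\tau^4_p(\xi,\xi,v,\bar v)\ge0$ for $\xi\in T_p$ and $v\in K^{10}_p$.
\end{enumerate}

Suppose moreover that the D'Angelo type at $p$, or merely the regular type,
is at most $4$. Then:
\begin{enumerate}
\item[(i)]
$T_pS\cap K_p$ is totally real.

\item[(ii)]
$\tau^4_p(v,\bar v,v,\bar v)>0$ for every nonzero $v\in K^{10}_p$.
In particular, $\tau^4_p$ is not identically zero on
$(\C v+\C\bar v)^2\times\C v\times\C\bar v$.
The regular and D'Angelo types both equal $2$ if $K^{10}_p=0$,
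and both equal $4$ otherwise.

\item[(iii)]
Catlin's multitype at $p$ is
\begin{equation}\label{mu}
(\mu_1,\dots,\mu_n):=
(1,\underbrace{2,\dots,2}_{q},\underbrace{4,\dots,4}_{n-q-1}).
\end{equation}
\end{enumerate}
\end{Thm}

Parts (6) and (7) are proved in \S\ref{s-tensor}, part (3) in
\S\ref{s-normal}, parts (ii) and (iii) in \S\ref{s-type}, and the remaining
parts in \S\ref{s-ideal}. The tensor and the sheaves are defined in terms of
$H^{10}$ alone, so they are invariant under CR diffeomorphisms,
and in particular under biholomorphisms.

\begin{Rem}
In \cite{Z19} the contact form is written as $i\pa\rho$. We use the opposite
sign because it yields \eqref{levi}, the normalization intended there.
The $\C Q_p$-valued tensor does not depend on this choice.
The condition $v\neq0$ in (ii) is implicit in \cite{Z19}.
\end{Rem}

\section{The invariant quartic tensor}\label{s-tensor}

\subsection{The submodule sheaves}
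We begin with an immediate consequence of pseudoconvexity.

\begin{Lem}\label{min}
If $W\subset H^{10}$ is a subbundle and $h_p$ vanishes on $W_p\times W_p$,
then $h(L,L')=O(2)$ at $p$ for all $L,L'\in W$.
\end{Lem}

\begin{proof}
The nonnegative function $h(L,L)$ vanishes at $p$, hence so does its
differential. Now polarize.
\end{proof}

\begin{Def}[{\cite[\S\S4.1--4.2]{Z19}}]\label{sheaf}
A field $L\in H^{10}$ is {\em in the Levi kernel up to order $1$ at $p$},
written $L\in\cK_p$, if $h(L,L')=O(2)$ at $p$ for all $L'\in H^{10}$.
The sections of $\cS^{10}(q)$ over an open set $U$ are the fields
belonging to $\cK_x$ for every $x\in U$ of Levi rank at most $q$.
\end{Def}

These conditions define modules over the smooth functions and do not depend
on $\theta$. Clearly $L\in\cK_p$ implies $L_p\in K^{10}_p$.

\begin{proof}[Proof of part (6)]
Let $V$ be Levi-nondegenerate of rank $q$, and let $x$ be a point of its
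domain of Levi rank at most $q$. The splitting $V\oplus V^\perp$ is
orthogonal and $h_x$ already has rank $q$ on $V_x$. Hence $h_x$ vanishes on
$V_x^\perp$, and $V^\perp_x=K^{10}_x$. Let $L\in V^\perp$. Then $h(L,L')$ is
identically zero for $L'\in V$, and is $O(2)$ at $x$ for $L'\in V^\perp$ by
Lemma~\ref{min}. Thus $L\in\cK_x$, proving $L\in\cS^{10}(q)$.

If $p$ has Levi rank $q$, any complement of $K^{10}_p$ in $H^{10}_p$ extends
to such a $V$ near $p$. Therefore every vector of $K^{10}_p=V_p^\perp$ is
the value of a section of $\cS^{10}(q)$.
\end{proof}

\subsection{Construction and positivity of the tensor}

\begin{Lem}\label{tensor}
For $L,L'\in\cK_p$, the Hessian $d^2_p\,h(L,L')$ depends only on $L_p$ and
$L'_p$.
\end{Lem}

\begin{proof}
Write $L'=\sum a_jE_j$ in a frame of $H^{10}$. Each $h(L,E_j)$ is $O(2)$,
so \eqref{hess} gives
$$
d^2_p\,h(L,L')=\sum\ov{a_j(p)}\;d^2_p\,h(L,E_j).
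$$
Thus $L'$ enters only through $L'_p$. Since $h(L,L')=\ov{h(L',L)}$,
the same holds for $L$.
\end{proof}

By part (6) and Lemma~\ref{tensor}, the formula
\begin{equation}\label{tau}
\la\theta_p,\tau^4_p(X_p,Y_p,L_p,\ov{L'_p})\ra:=\big(XY\,h(L,L')\big)(p),
\end{equation}
with $X,Y\in\C T$ and $L,L'\in\cK_p$, defines a multilinear map on all of
$\C T_p\times\C T_p\times K^{10}_p\times\ov{K^{10}_p}$.
This is the defining formula of \cite[\S4.3]{Z19}.
Replacing $\theta$ by $a\theta$ multiplies both sides by $a(p)$, again by
\eqref{hess}, so $\tau^4_p$ is independent of $\theta$.

\begin{proof}[Proof of part (7)]
For $L\in\cK_p$ the function $h(L,L)$ has a minimum at $p$, so its Hessian is
nonnegative on real vectors.
\end{proof}

\section{The normal form}\label{s-normal}

\subsection{A congruence for the Levi matrix}
Choose holomorphic coordinates $(w,z)\in\C\times\C^{n-1}$ centered at $p$
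in which $M$ has a defining function
$$
\rho=-2\Re w+\phi(z,\bar z,u),\qquad u=\Im w,\quad\phi=O(2).
$$
Changing the signs of $w$ and $\rho$ if necessary, we have $h\ge0$.
The later coordinate changes preserve $d\rho_p$, and hence this inequality.
Put
$$
F:=\phi|_{u=0},\qquad\Sigma:=M\cap\{u=0\},
$$
and use $z$ as a coordinate on $\Sigma$. Subscripts $a,\bar b$ on $\phi$ and
$F$ denote derivatives with respect to components of $z,\bar z$.
The fields $E_a:=\pa_a-(\phi_a/\rho_w)\,\pa_w$ form a frame of $H^{10}$.
In the expression \eqref{levi} for $h_{ab}:=h(E_a,E_b)$, every term other
than $\phi_{a\bar b}$ contains a factor $\phi_a$ or $\ov{\phi_b}$.
Hence, in the ring of smooth functions on $\Sigma$,
\begin{equation}\label{cong}
h_{ab}\equiv F_{a\bar b}\mod(F_a,\ov{F_b}).
\end{equation}

\subsection{Completing the square}
We now prove part (3). A monomial is {\em pure} if it is holomorphic or
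antiholomorphic. If $2\Re g(z)$ is the pure part of $F$ of degree $k\ge2$,
with $g$ holomorphic, then taking $w-g(z)$ as the new $w$ replaces $F$ by
$$
\phi(z,\bar z,\Im g)-2\Re g=F-2\Re g+O(k+1).
$$
Doing this for $k=2,3,4$ removes the pure terms of degree at most $4$.
By \eqref{cong}, the quadratic part of $F$ is now the Levi form at $p$.
After a linear change of $z=(z_2,z_4)$, we thus have $F=|z_2|^2+O(3)$.
From now on $j,k$ index the components of $z_2$, and $\alpha,\beta$ those
of $z_4$.

Lemma~\ref{min}, applied to the span of the $E_\alpha$, gives
$h_{\alpha\beta}=O(2)$. Since also $F_\alpha=O(2)$, we obtain
$F_{\alpha\bar\beta}=O(2)$ from \eqref{cong}. That is,
{\em no cubic monomial of $F$ involves both $z_4$ and $\bar z_4$.}

Consider the monomials of $\phi$ of weight at most $1$. They have degree at
most $4$, and do not involve $u$ because $\phi=O(2)$.
The quartic ones involve only $z_4,\bar z_4$. A cubic one has at least two
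factors from $z_4,\bar z_4$ and is not pure, so it must be
$\bar z_{2j}z_{4\alpha}z_{4\beta}$ or its conjugate. Therefore
\begin{align*}
\phi&=|z_2|^2+2\Re\sum_j\bar z_{2j}A_j(z_4)+P(z_4,\bar z_4)+o_w(1)\\
&=|z_2+A(z_4)|^2+\big(P-|A|^2\big)+o_w(1),
\end{align*}
where the $A_j$ are holomorphic quadratic forms and $P$ is a real quartic
form without pure terms. Taking $z_2+A(z_4)$ as the new $z_2$ preserves
weights and yields \eqref{normal}, with $\phi^4:=P-|A|^2$.
Note that {\em $\phi^4$ has no pure terms}.

\subsection{Identification of the quartic term}
We use $F$, $\Sigma$ and $E_a$ for the new coordinates, and restrict to
$N:=\Sigma\cap\{z_2=0\}$. This submanifold is parametrized by $z_4$ and has
$T_0N=K_0$. The remainder in \eqref{normal} has weight at least $5/4$,
and a term of weight at least $s/4$ restricts to $O(s)$ on $N$. Hence on $N$,
$$
F_a=O(3)\ \text{ for all }a,\qquad F_{\alpha\bar k}=O(2),\qquad
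F_{\alpha\bar\beta}=\phi^4_{\alpha\bar\beta}+O(3).
$$
By \eqref{cong}, the last two estimates hold for $h_{\alpha k}$ and
$h_{\alpha\beta}$ as well.

Let $V$ be the span of the $E_j$, and let
$L_\alpha=E_\alpha-\sum_jc_{\alpha j}E_j$ be the projection of $E_\alpha$ to
$V^\perp$. Then $\sum_jc_{\alpha j}h_{jk}=h_{\alpha k}$ with $(h_{jk})$
invertible, so $c_{\alpha j}=O(2)$ on $N$. Thus $L_\alpha$ equals
$\pa_\alpha$ at $0$, and
$$
h(L_\alpha,L_\beta)=h(L_\alpha,E_\beta)
=h_{\alpha\beta}-\sum_jc_{\alpha j}h_{j\beta}
=\phi^4_{\alpha\bar\beta}+O(3)\quad\text{on }N.
$$
By part (6) we may use the $L_\alpha$ in \eqref{tau}, and taking Hessians on
$N$ gives \eqref{ident}. Finally, regard a point $\xi$ of the $z_4$-space as a
vector of $K_0$. As $\pa_v\pa_{\bar v}\phi^4$ is a quadratic form,
\eqref{ident} and part (7) give
$$
(\pa_v\pa_{\bar v}\phi^4)(\xi)=\tfrac12\,\tau^4_p(\xi,\xi,v,\bar v)\ge0,
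\qquad v\in K^{10}_0.
$$
So $\phi^4$ is plurisubharmonic, and part (3) is proved. \qed

\begin{Exa}
Projecting to $V^\perp$ and completing the square make the same correction.
In $\C^3$, take $\phi=|z_2+z_4^2|^2+c|z_4|^4$ with $c\ge0$, and let $E_2,E_4$
be the frame corresponding to $z_2,z_4$. The field $E_4$ has its value at $0$
in the Levi kernel, and $h(E_4,E_4)=4(1+c)|z_4|^2$ is the complex Hessian of
$P=(1+c)|z_4|^4$. Its projection $L=E_4-2z_4E_2$ has $h(L,L)=4c|z_4|^2$,
the complex Hessian of $\phi^4=c|z_4|^4$.
\end{Exa}

\section{Relation with the type and the multitype}\label{s-type}

In this section the regular type at $p$ is assumed to be at most $4$.
We use the coordinates and the defining function just constructed, and
identify $K^{10}_p$ with the $z_4$-space. The $k$th of the $n$ coordinates
has weight $1/\mu_k$, with $\mu_k$ as in \eqref{mu}.

\subsection{An exact formula for orders of contact}
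Since $\phi^4$ has no pure terms, \eqref{ident} shows that for
$v\in K^{10}_p$ and $t\in\C$,
\begin{equation}\label{line}
\phi^4(tv,\ov{tv})=c(v)|t|^4+2\Re\big(\kappa(v)\,t^3\bar t\,\big),
\qquad 4c(v)=\tau^4_p(v,\bar v,v,\bar v),
\end{equation}
with some $\kappa(v)\in\C$.

\begin{Lem}\label{pos}
If $v\ne0$, then $c(v)>0$.
\end{Lem}

\begin{proof}
Subharmonicity of \eqref{line} means $4c|t|^2+6\Re(\kappa t^2)\ge0$, that is,
$2c\ge3|\kappa|$. If $c=0$, then \eqref{line} vanishes identically, and $\rho$
vanishes to order at least $5$ along the line $t\mapsto(0,0,tv)$.
This contradicts the assumption on the type.
\end{proof}

\begin{Pro}
Every nonconstant holomorphic germ
$\gamma=(\gamma_1,\dots,\gamma_n)\colon(\C,0)\to(\C^n,0)$ satisfies
\begin{equation}\label{contact}
\nu(\rho\circ\gamma)=\min_k\,\mu_k\,\nu(\gamma_k).
\end{equation}
\end{Pro}

\begin{proof}
Call the minimum $\ell$. Let $(a,b,v)\in\C\times\C^q\times\C^{n-q-1}$ be the
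vector whose $k$th entry is the coefficient of $t^{\ell/\mu_k}$ in
$\gamma_k$, read as zero if $\ell/\mu_k$ is not an integer. This vector is
nonzero by the choice of $\ell$. A monomial of weight $s$ vanishes along
$\gamma$ to order at least $s\ell$. Hence \eqref{normal} and \eqref{line} give
$$
\rho\circ\gamma=-2\Re(at^\ell)+\big(|b|^2+c(v)\big)|t|^\ell
+2\Re\big(\kappa(v)\,t^{3\ell/4}\,\bar t^{\,\ell/4}\big)+O(\ell+1).
$$
The three displayed terms involve different monomials in $t,\bar t$.
By Lemma~\ref{pos}, the first two cannot both vanish.
\end{proof}

\subsection{The regular and D'Angelo types}

\begin{proof}[Proof of part (ii)]
The first assertion is Lemma~\ref{pos}. By \eqref{contact} we have
$\nu(\rho\circ\gamma)\le\mu_n\nu(\gamma)$, with equality for the last
coordinate axis. So both types equal $\mu_n$, which is $2$ if $K^{10}_p=0$
and $4$ otherwise.
\end{proof}

\subsection{Catlin's multitype}\label{s-multi}
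Consider tuples $\Lambda=(\lambda_1,\dots,\lambda_n)$ with
$1\le\lambda_1\le\dots\le\lambda_n\le\infty$. Call $\Lambda$ {\em admissible}
if, whenever $\lambda_k<\infty$, there are nonnegative integers
$a_1,\dots,a_k$ with $a_k>0$ and $\sum_{j\le k}a_j/\lambda_j=1$.
Call it {\em distinguished} if there are holomorphic coordinates $y$ centered
at $p$ such that, when $y_j$ and $\bar y_j$ have weight $1/\lambda_j$, all
Taylor monomials of $\rho$ have weight at least $1$. This does not depend on
the defining function. The {\em multitype} \cite{C84} is the lexicographic
supremum of the admissible distinguished tuples.

\begin{proof}[Proof of part (iii)]
The tuple \eqref{mu} is admissible because its entries are integers, and
distinguished by \eqref{normal}. It suffices to show that every distinguished
$\Lambda$ has $\lambda_k\le\mu_k$ for all $k$.

Let $y$ be coordinates for $\Lambda$. The restriction of $\rho$ to
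$Y:=\{y_1=\dots=y_{k-1}=0\}$ vanishes at $p$ to order at least $\lambda_k$.
Since $\dim Y>n-k$, there is a holomorphic curve $\gamma$ in $Y$ with
$\gamma(0)=p$ whose components in the coordinates $(w,z_2,z_4)$ satisfy
$\gamma_j'(0)\ne0$ for some $j\le k$. Then \eqref{contact} gives
$\lambda_k\le\nu(\rho\circ\gamma)\le\mu_j\le\mu_k$.
\end{proof}

\section{Ideal sheaves and containing submanifolds}\label{s-ideal}

We drop the assumption on the type. As in \cite[\S7]{Z19}, we take part (5)
as the definition of $\cI(q)$.

\begin{proof}[Proof of parts (1), (2) and (4)]
By Definition~\ref{sheaf}, the functions $\la\theta,[L^2,L^1]\ra$ in part (5)
are $O(2)$ at each point of Levi rank $q$. Hence all sections of $\cI(q)$,
and their real parts, vanish at such points.

Consider the germs at $p$ of the form
$$
f=\Re\big(X\,h(L,L')\big)\in\Re\cI(q),
\qquad X\in\C T,\quad L,L'\in\cS^{10}(q).
$$
By \eqref{tau},
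$$
df_p(\xi)=\Re\tau^4_p(\xi,X_p,L_p,\ov{L'_p}),\qquad\xi\in T_p .
$$
Here $L_p,L'_p$ range over $K^{10}_p$ by part (6), and $X$ may be replaced by
$iX$. So the common kernel of these differentials is $T_p\cap\ker\tau^4_p$.
Choose such germs $f^1,\dots,f^m$, $m\ge0$, whose differentials at $p$ are a
basis for the span of all the $df_p$. In a small neighborhood of $p$, the set
$S:=\{f^1=\dots=f^m=0\}$ is a submanifold satisfying (1) and (4), and
$T_pS=T_p\cap\ker\tau^4_p$.

Conjugating \eqref{tau} gives
$$
\ov{\tau^4_p(v^4,v^3,v^2,v^1)}
=\tau^4_p(\ov{v^4},\ov{v^3},\ov{v^1},\ov{v^2}).
$$
Thus $\ker\tau^4_p$ is stable under conjugation, and
$T_p\cap\ker\tau^4_p=\Re\ker\tau^4_p$.
\end{proof}

\begin{proof}[Proof of part (i)]
Let the regular type at $p$ be at most $4$. If $T_pS\cap K_p$ contained a
complex line, its complexification would contain a nonzero $v\in K^{10}_p$.
By part (2), $v\in\ker\tau^4_p$. Then $\tau^4_p(v,\bar v,v,\bar v)=0$,
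contradicting part (ii).
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
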